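\documentclass[10pt,a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[utf8]{inputenc}
\usepackage{parskip}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\newcommand{\pa}{\operatorname{Pa}}
\newcommand{\fa}{\operatorname{Fa}}
\newcommand{\out}{\operatorname{Out}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{que}{Question}

\title{Normal and non-normal Bayesian networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We characterize the directed acyclic graphs that admit a normal Bayesian network on variables with many values. The criterion is that the families of every ancestral subgraph form a decomposable hypergraph. If it holds, the coordinate ring has rational singularities, and so is normal and Cohen-Macaulay, under an explicit growth condition on the numbers of values. If it fails and every variable takes at least twelve values, the ring is not normal, and some ancestral subnetwork is not Cohen-Macaulay. This answers a question of Nicklasson in the negative. Exact thresholds for a network on four vertices show that a growth condition is needed.
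\end{abstract}

\section{Introduction}

A finite \emph{Bayesian network} consists of a directed acyclic graph (DAG) $G$ and a random variable with finitely many values at each vertex. The homogeneous polynomials vanishing on its joint distributions generate a prime ideal $P_G$, whose systematic study began with Garcia, Stillman, and Sturmfels \cite{GSS}. This paper is about the singularities of the ring $R_G=\R[\boldsymbol{x}]/P_G$.

For a perfect DAG the ring is toric, normal, and Cohen-Macaulay \cite[Theorem 3.10]{GMN}. Nicklasson showed that $R_G$ need not be toric, and asked whether it is nevertheless always normal and Cohen-Macaulay \cite[Question 3]{Nicklasson}. Sullivant had earlier conjectured this for Gaussian networks \cite{Gaussian}. We show that both properties can fail for finite networks, and we find the condition on $G$ that governs them when the variables take many values. The classification is Theorem \ref{thm:main}. It covers all DAGs, toric or not.

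In Section 2 we fix notation and define \emph{ancestrally decomposable} DAGs. These are the DAGs for which every ancestral subgraph has a chordal moral graph in which each clique lies in a family.

In Section 3 we prove that an ancestrally decomposable network has rational singularities if the numbers of values grow quickly enough along the graph, see Theorem \ref{thm:rational}. No growth is needed for the toric networks of \cite[Theorem 3.3]{Nicklasson}. The proof builds $R_G$ from a polynomial ring by flat base changes and by taking invariants. One step is an explicit instance of a principle of Glazer and Hendel \cite{GH}: a sum of many independent copies of a dominant map is flat, and its fibers have rational singularities.

In Section 4 we prove the converse, Theorem \ref{thm:bad}. Two earlier ideas lie behind it. Conditioning on common children in a DAG produces hierarchical log-linear models \cite{Selection, AE}, and such models can be non-normal \cite{Vlach, Binary}. We then turn to the role of the numbers of values. Theorem \ref{thm:Y} decides normality and the Cohen-Macaulay property for the DAG $1\to 3\leftarrow 2$, $3 \to 4$, for all numbers of values. This network is not normal when its variables are binary, contrary to the computation reported in \cite[Section 5]{Nicklasson}, and Example \ref{ex:binary} gives a certificate that can be checked by hand. We also show that almost all DAGs are non-normal, whatever the numbers of values.

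We do not determine, in general, which DAGs are normal for \emph{every} choice of the numbers of values. This and two other problems are stated in Section 5.

\section{Preliminaries}
\subsection{Bayesian networks}
Let $G$ be a DAG on $V=\{1,\ldots,n\}$, numbered so that $i\to j$ implies $i<j$. The variable $X_j$ takes the values $1,\ldots,\kappa_j$, where $\kappa_j\ge 2$. We write $\pa(j)$ for the set of parents of $j$ and $\fa(j)=\pa(j)\cup\{j\}$ for its \emph{family}. A \emph{collider} is a vertex with two non-adjacent parents, and $G$ is \emph{perfect} if it has no collider. A \emph{polytree} is a DAG whose underlying undirected graph is a forest.

For $S\subseteq V$ put $\X_S=\prod_{i\in S}\{1,\ldots,\kappa_i\}$. A \emph{table on $S$} is a function $\X_S\to\C$, which we also regard as a table on any larger set. The ideal $P_G$ consists of the polynomials in the variables $x_u$, $u\in\X_V$, that vanish on all tables
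\begin{equation}\label{eq:param}
t\prod_{j\in V}\theta_j, \qquad \text{where } \theta_j \text{ is a table on } \fa(j) \text{ with } \sum_{u_j}\theta_j=1 .
\end{equation}
This is the homogeneous prime ideal of \cite{Nicklasson}. Normality and the Cohen-Macaulay property are unaffected by extending scalars, so from now on we work over $\C$. Let $\V_G=\operatorname{Spec}R_G$, and let $\V_G^\circ$ be the dense set of tables \eqref{eq:param} with no zero entry. On $\V_G^\circ$ the parameters can be recovered by summing and dividing, so $\dim \V_G$ is the number of free parameters in \eqref{eq:param}.

A set $W\subseteq V$ is \emph{ancestral} if it contains the parents of its elements. We write $R_W$, $\V_W$, and $\V_W^\circ$ for the objects attached to the induced subgraph on $W$. The sets $\fa(j)$ with $j\in W$ are the \emph{families of $W$}. If $y\in W$ has no child in $W$, and $p$ is a table on $W$ with no zero entry, then
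\begin{equation}\label{eq:sum}
p\in\V_W^\circ \iff \sum_{u_y}p\in\V^\circ_{W\setminus\{y\}} \ \text{ and } \ p\Big/\sum_{u_y}p \ \text{ is a table on } \fa(y).
\end{equation}

\begin{lem}\label{lem:retract}
If $R_G$ is normal and $W$ is ancestral, then $R_W$ is normal.
\end{lem}
\begin{proof}
As in \cite[Lemma 4.5]{Nicklasson}, the maps $x_v\mapsto\sum_{u_W=v}x_u$ and $x_u\mapsto x_{u_W}/|\X_{V\setminus W}|$ make $R_W$ an algebra retract of $R_G$. A retract of a normal domain is normal.
\end{proof}

\begin{lem}\label{lem:infinity}
For each $j$ in an ancestral set $W$, let $\psi_j$ be a table on $\fa(j)$ with $\sum_{u_j}\psi_j=0$. Then $\prod_{j \in W}\psi_j\in\V_W$.
\end{lem}
\begin{proof}
Take $\theta_j=\psi_j/\varepsilon+1/\kappa_j$ and $t=\varepsilon^{|W|}$, and let $\varepsilon\to0$.
\end{proof}

\subsection{Decomposability}
A list of finite sets defines a graph, in which two elements are adjacent if they lie in a common set. The list is \emph{decomposable} if this graph is chordal and each of its cliques lies in one of the sets. Equivalently, the list has a \emph{running intersection order}, in which the intersection of each set after the first with the union of the earlier sets lies in a single earlier set \cite{BFMY}.

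The graph defined by the families of an ancestral set $W$ is its \emph{moral graph} $\Gamma(W)$. We call $G$ \emph{ancestrally decomposable} if the families of every ancestral set form a decomposable list.

A vertex set $S$ in a graph is \emph{convex} if it contains every induced path between two of its vertices \cite{FJ}. Two vertices of a convex set $S$ that are joined by a path with interior outside $S$ must be adjacent, as one sees by taking a shortest such path.

\begin{lem}\label{lem:convex}
Let $U$ be an ancestral set whose families are decomposable, and let $y\notin U$ satisfy $\pa(y)\subseteq U$. The families of $U\cup\{y\}$ are decomposable if and only if $\pa(y)$ is convex in $\Gamma(U)$.
\end{lem}
\begin{proof}
The graph $\Gamma(U\cup\{y\})$ arises from $\Gamma(U)$ by making $\fa(y)$ a clique. If $\pa(y)$ is not convex, then $\Gamma(U)$ has an induced path
\begin{equation}\label{eq:path}
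a,r_1,\ldots,r_m,b \quad\text{with}\quad m\ge1,\quad a,b\in\pa(y),\quad r_1,\ldots,r_m\notin\pa(y).
\end{equation}
In $\Gamma(U\cup\{y\})$ it becomes a chordless cycle of length at least four if $m\ge2$, and a triangle lying in no family if $m=1$.

Now let $\pa(y)$ be convex. A clique of $\Gamma(U\cup\{y\})$ with a vertex $r\notin\fa(y)$ does not contain $y$. Its vertices in $\pa(y)$ are neighbors of $r$, so they are pairwise adjacent in $\Gamma(U)$. Hence it is a clique of $\Gamma(U)$ and lies in a family. A chordless cycle of length at least four would avoid $y$, use a new edge $ab$, and have no third vertex in $\pa(y)$. Removing the edge $ab$ would leave a path \eqref{eq:path}.
\end{proof}

By induction, $G$ is ancestrally decomposable if and only if there is no path \eqref{eq:path}, for any ancestral $U \supseteq \pa(y)$ with $y\notin U$. Perfect DAGs and polytrees pass this test. The DAG with the two paths $1\to2\to4$ and $1\to3\to4$ does not.

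\begin{lem}\label{lem:glue}
Let $Q_1,\ldots,Q_k \subseteq V$ be a decomposable list. Let $T$ be the group of tuples $(\tau_i)$ of tables on the $Q_i$ with $\prod\tau_i=1$, acting by multiplication on tuples $(M_i)$ of tables on the $Q_i$. The ring of invariant polynomials is generated by the entries of $\prod M_i$.
\end{lem}
\begin{proof}
The invariant ring is spanned by monomials. The exponents of an invariant monomial form tables $m_i$ of non-negative integers. For $i \ne j$ we may take $\tau_i=\tau_j^{-1}$ to be any table on $Q_i\cap Q_j$ with no zero entry, so $m_i$ and $m_j$ have the same marginal on $Q_i\cap Q_j$. Along a running intersection order the $m_i$ can therefore be glued, one at a time, to a table of non-negative integers on $\bigcup Q_i$ with marginals $m_i$. This writes the monomial as a product of entries of $\prod M_i$.
\end{proof}

\subsection{Rational singularities}
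A complex variety $Y$ has \emph{rational singularities} if $R\pi_*\mathcal{O}=\mathcal{O}_Y$ for a resolution $\pi$ of $Y$. It is then normal and Cohen-Macaulay. Normal toric varieties have rational singularities. We use three further facts.
\begin{enumerate}
\item[\emph{F1.}] If a linearly reductive group acts on an affine variety with rational singularities, then the ring of invariants has rational singularities \cite{Boutot}.
\item[\emph{F2.}] If the target and all fibers of a flat morphism have rational singularities, then so does the source \cite[Th\'eor\`eme 5]{Elkik}.
\item[\emph{F3.}] A locally complete intersection variety has rational singularities if all its jet schemes are irreducible \cite[Theorem 0.1]{Mustata}.
\end{enumerate}

\begin{lem}\label{lem:uv}
Let $Y$ be an irreducible affine variety with rational singularities, and let $f\neq0$ be a regular function on $Y$. Then $Y'=\{vw=f\}\subset Y\times\C^2$ is an irreducible variety with rational singularities, and is flat over $Y$.
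\end{lem}
\begin{proof}
The map $Y'\to Y$ is a base change of the multiplication $\C^2\to\C$. So it is flat, with reduced fibers and irreducible general fiber, and $Y'$ is an irreducible variety. Let $\tilde Y\to Y$ be a resolution on which the zero set of $f$ has normal crossings. Then $\tilde Y\times_YY'$ is locally analytically a normal toric hypersurface $vw=\text{monomial}$, so it has rational singularities. Its projection $\pi$ to $Y'$ is proper and birational, and $R\pi_*\mathcal{O}=\mathcal{O}_{Y'}$ by flat base change. Compose $\pi$ with a resolution.
\end{proof}

\section{Conditions for normal Bayesian networks}

For a vertex $y$, let $\out(y)$ be the set of those $i\in\pa(y)$ such that $y$ has a child of which $i$ is not a parent. Our growth condition is
\begin{equation}\label{eq:growth}
\kappa_y>\prod_{i\in\out(y)}\kappa_i \quad\text{whenever $y$ is a collider or a descendant of a collider.}
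\end{equation}
It holds automatically at sinks. It can always be met with all $\kappa_j$ as large as we like, by choosing $\kappa_1,\ldots,\kappa_n$ in this order.

\begin{thm}\label{thm:rational}
If $G$ is ancestrally decomposable and \eqref{eq:growth} holds, then $R_G$ has rational singularities. In particular, it is normal and Cohen-Macaulay.
\end{thm}

The proof rests on two lemmas. The first describes the operation of summing out a variable with many values.

\begin{lem}\label{lem:flat}
Let $m_1,\ldots,m_N$ be squarefree monomials in a tuple of variables $w$, and let $\kappa>N$. Take independent copies $w^{(1)},\ldots,w^{(\kappa)}$ of $w$ and further variables $\psi_{ik}$. The map to $\C^N$ with components
\[
\sum_{k=1}^{\kappa}\psi_{ik}\,m_i(w^{(k)}),\qquad i=1,\ldots,N,
\]
is flat, and its fibers are irreducible varieties with rational singularities.
\end{lem}
\begin{proof}
Let $d$ be the dimension of the source. For $\ell \ge 0$, let $J$ be the scheme of $\C[s]/(s^{\ell+1})$-valued points of a fiber. It is cut out by $N(\ell+1)$ equations, so all its components have dimension at least $e=(d-N)(\ell+1)$.

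Given jets $w^{(1)},\ldots,w^{(\kappa)}$, put $o_i=\min_k\operatorname{ord}m_i(w^{(k)})$ and $o=\max_i o_i$, where $\operatorname{ord}0=\ell+1$. The equations are affine linear in the jets $\psi_{ik}$, of rank $\sum_i(\ell+1-o_i)\ge N(\ell+1)-No$. The part of $J$ where $o=0$ is thus an affine bundle over a dense open subset of an affine space. It is smooth and irreducible of dimension $e$.

For a squarefree monomial, having order at least $o$ is a condition of codimension at least $o$. So the jets $(w^{(k)})_k$ with a given value $o\ge1$ have codimension at least $\kappa o$. The corresponding part of $J$ has dimension at most $e-\kappa o+No<e$. Hence $J$ is irreducible of dimension $e$.

For $\ell=0$ this shows that each fiber is an irreducible and generically smooth complete intersection of dimension $d-N$. So the fibers are reduced and the map is flat. Now apply \emph{F3}.
\end{proof}

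The second lemma will let us replace a set of parents by its maximal cliques.

\begin{lem}\label{lem:sink}
Let $H$ be an ancestrally decomposable DAG with a sink $z$. Put $S=\pa(z)$, let $\Gamma$ be the moral graph of $H-z$, and let $Q$ be a maximal clique of the induced subgraph $\Gamma[S]$. Then $H$ remains ancestrally decomposable when a new sink with parent set $Q$ is added.
\end{lem}
\begin{proof}
By Lemma \ref{lem:convex} we must show that $Q$ is convex in $\Gamma(U)$ for every ancestral set $U\supseteq Q$ of $H$. If $z\in U$, then $Q$ is a clique and there is nothing to prove. Suppose the claim fails for some $U$ with $z\notin U$, and choose $U$ maximal. Then $\Gamma(U)$ has an induced path between non-adjacent vertices $a,b\in Q$ whose interior avoids $Q$. Let $r$ be an interior vertex, and let $K$ be the connected component of $\Gamma-Q$ containing $r$.

We first show that $K$ contains every vertex of $H-z$ outside $U$. Let $y\ne z$ be a vertex outside $U$ with $\pa(y)\subseteq U$. By the maximality of $U$, the set $Q$ is convex in $\Gamma(U\cup\{y\})$. So $a$ and $b$ are adjacent in that graph, which means that $a,b\in\pa(y)$. As $\pa(y)$ is convex in $\Gamma(U)$, we get $r\in\pa(y)$, and hence $y\in K$. Every vertex of $H-z$ outside $U$ is reached from such a $y$ by a directed path outside $U$, so it lies in $K$ too.

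This has two consequences. First, the clique $Q$ lies in a family $\fa(f)$ with $f\ne z$, and $f\notin U$ because $a$ and $b$ are not adjacent in $\Gamma(U)$. So $f \in K$, and $f$ is adjacent to all of $Q$. Second, $K$ meets $S$. This is clear if $S\not\subseteq U$. If $S\subseteq U$, then $S$ is convex in $\Gamma(U)$ and so contains $r$.

Choose $s\in K\cap S$ with as many neighbors in $Q$ as possible. Since $Q$ is a maximal clique of $\Gamma[S]$, some $q\in Q$ is not adjacent to $s$. Take a shortest path $s,\ldots,s',q$ in $\Gamma[K\cup\{q\}]$, which exists because $f$ is adjacent to $q$. The path is induced and $S$ is convex in $\Gamma$, so $s'\in K\cap S$. Let $q'\in Q$ be a neighbor of $s$. Then $q'$ is adjacent to $s'$, since otherwise $q'$ and the part of the path from its last neighbor before $q$ would form a chordless cycle of length at least four. Thus $s'$ has more neighbors in $Q$ than $s$, a contradiction.
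\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
We prove a more general statement by induction. A \emph{state} is a pair $(W,\D)$, where $W$ is a non-empty ancestral set of $G$ and $\D$ is a finite list of subsets of $W$, subject to two conditions.
\begin{enumerate}
\item[(a)] Let $G(W,\D)$ be the induced subgraph on $W$, together with a new sink with parent set $S$ for each member $S$ of $\D$. Then $G(W,\D)$ is ancestrally decomposable.
\item[(b)] Every member of $\D$ is an intersection of sets of the form $\fa(j)$ or $\pa(j)$, with $j\in V$.
\end{enumerate}
Consider tuples consisting of a table $\psi_j$ on $\fa(j)$ for each $j\in W$, and a table $M_S$ on $S$ for each member $S$ of $\D$. Let $Y^\circ(W,\D)$ be the set of tuples with
\[
\prod_{j\in W}\psi_j\prod_{S\in\D}M_S\in\V_W^\circ,
\]
and let $Y(W,\D)$ be its Zariski closure. The set $Y^\circ(W,\D)$ is constructible and contains the tuple whose entries are all $1$. We claim that \emph{$Y(W,\D)$ is irreducible and has rational singularities.}

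The claim implies the theorem. Indeed, $(V,\emptyset)$ is a state, and multiplication maps $Y^\circ(V,\emptyset)$ onto $\V_G^\circ$. The group $T$ of Lemma \ref{lem:glue}, for the list of all families, preserves $Y(V,\emptyset)$. As $T$ is linearly reductive, invariant functions on $Y(V,\emptyset)$ extend to invariant polynomials. So the ring of invariants is $R_G$, and \emph{F1} applies.

To prove the claim we use induction on $|W|$, and for fixed $W$ on $\D$. The second induction deletes a member of $\D$ or replaces it by finitely many proper subsets, which can be done only finitely many times in a row. Write $Y$ and $Y^\circ$ for the objects of the given state, and $Y'$ and $Y'^\circ$ for those of the smaller state constructed in each case.

Suppose first that some member of $\D$ lies in no family of $W$, and let $S$ be a maximal such member. No member of $\D$ contains $S$ properly.

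\emph{Case 1: $S$ occurs more than once in $\D$.} Delete one copy. This gives a state, and $Y^\circ$ is obtained from $Y'^\circ$ by writing the table on a remaining copy of $S$ as a product of two tables. Apply Lemma \ref{lem:uv} once for each entry of this table. The result is an irreducible variety with rational singularities in which $Y^\circ$ is dense.

\emph{Case 2: $S$ occurs once in $\D$.} Let $\Gamma$ be the moral graph of $G(W,\D)$ without the sink belonging to $S$, and let $Q_1,\ldots,Q_k$ be the maximal cliques of $\Gamma[S]$. By (a) they form a decomposable list. They are the maximal sets among the intersections $S\cap E$, where $E$ runs over the families of $W$ and the other members of $\D$. In particular they are proper subsets of $S$. Replace $S$ by $Q_1,\ldots,Q_k$. Condition (b) is preserved. For (a), apply Lemma \ref{lem:sink} $k$ times, which does not change $\Gamma[S]$, and then delete the sink belonging to $S$.

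Multiplying the tables on $Q_1,\ldots,Q_k$ maps $Y'^\circ$ into $Y^\circ$, and this map is onto. Indeed, at a point of $Y^\circ$ we can use \eqref{eq:param} to write $M_S$ as a product of tables on the sets $E$. After fixing the values of the variables outside $S$, this becomes a product of tables on the $Q_i$. So $Y$ is irreducible. By Lemma \ref{lem:glue} its coordinate ring is the ring of invariants of $Y'$ under the group $T$ of the list $Q_1,\ldots,Q_k$. Apply \emph{F1}.

In the remaining cases every member of $\D$ lies in a family of $W$.

\emph{Case 3: $W$ contains a collider.} Let $y$ be the largest vertex of $W$ that is a collider or a descendant of one. Then $y$ has no child in $W$, so the members of $\D$ containing $y$ lie in $\fa(y)$. Form $\D'$ by deleting these members and adding $\pa(y)$. Then $(W\setminus\{y\},\D')$ is a state, because its DAG is obtained from $G(W,\D)$ by deleting the sinks that are children of $y$. Consider the map of affine spaces
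\[
\Phi:\big(\psi_y,(M_S)_{S\ni y}\big)\longmapsto\sum_{u_y}\psi_y\prod_{S\ni y}M_S,
\]
whose values are tables on $\pa(y)$. Let $Y''\to Y'$ be the base change of $\Phi$ along the map that reads off the table on the new member $\pa(y)$. By \eqref{eq:sum}, $Y^\circ$ is the set of points of $Y''$ that lie over $Y'^\circ$ and have no zero coordinate.

Put $I=\pa(y)\setminus\out(y)$. Every set $\fa(j)$ or $\pa(j)$ that contains $y$ also contains $I$. By (b), so does every member of $\D$ that contains $y$. Hence $\Phi$ is a product, indexed by $\X_I$, of maps as in Lemma \ref{lem:flat}, with $\kappa=\kappa_y$ and $N=|\X_{\out(y)}|$. The inequality $\kappa>N$ is \eqref{eq:growth}. So $Y''\to Y'$ is flat, and its fibers are irreducible with rational singularities. Thus $Y''$ is irreducible, and it has rational singularities by \emph{F2}. It contains $Y^\circ$ as a dense subset, so $Y=Y''$.

\emph{Case 4: $W$ contains no collider.} Now $Y$ is the whole affine space. To see this, take any tuple of tables with positive real entries. Its product is a product of positive tables on the families of $W$. Summing out the last vertex $y$ replaces the factor on $\fa(y)$ by a positive table on $\pa(y)$. This set is empty or lies in the family of its last vertex, so we can repeat the step. By \eqref{eq:sum} the tuple lies in $Y^\circ$, and such tuples are Zariski dense.
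\end{proof}

If the induced subgraph on the non-sinks is perfect, then every collider is a sink, and \eqref{eq:growth} is automatic. These are the networks shown to be toric in \cite[Theorem 3.3]{Nicklasson}.

\begin{cor}\label{cor:toric}
If $G$ is ancestrally decomposable and every collider is a sink, then $R_G$ is normal and Cohen-Macaulay for all $\kappa_1,\ldots,\kappa_n$.
\end{cor}

\section{Non-normal Bayesian networks}

Recall that normal domains and Cohen-Macaulay domains both satisfy Serre's condition $(S_2)$. A Noetherian domain satisfying $(S_2)$ is the intersection of its localizations at primes of height one.

\begin{thm}\label{thm:bad}
Suppose that $G$ is not ancestrally decomposable and that $\kappa_j\ge12$ for all $j$. Then there is an ancestral set $W$ for which $R_W$ does not satisfy $(S_2)$. In particular, $R_W$ is not Cohen-Macaulay and $R_G$ is not normal.
\end{thm}

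We shall construct a rational function on $\V_W$ that is regular in codimension one near a certain point, but not at that point. The construction uses the incidences between the four vertices, six edges, and three $4$-cycles of the complete graph $K_4$. It is modelled on Vlach's $3\times4\times6$ transportation problem with a real solution but no integer solution \cite{Vlach}.

\begin{proof}
By Lemma \ref{lem:convex} there are $U$, $y$, and a path \eqref{eq:path}. Put $W=U\cup\{y\}$ and $K=\{a,r_1,\ldots,r_m,b\}$. A family of $U$ meets $K$ in at most two vertices, which are then consecutive on the path, and every edge of the path lies in such a family. Moreover $\fa(y)\cap K=\{a,b\}$.

Write the elements of $\X_W$ as $(\alpha,\rho,\beta;w)$. Here $\alpha$, $\rho=(\rho_1,\ldots,\rho_m)$, and $\beta$ are the values along the path, and $w$ collects the other values, including that of $X_y$. In the function field of $\V_W$, the parameterization \eqref{eq:param} reads
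\begin{equation}\label{eq:ABC}
x(\alpha,\rho,\beta;w)=A_w(\alpha,\beta)\,B_w(\alpha,\rho)\,C_w(\rho_m,\beta).
\end{equation}
Here $A$ is $\theta_y$, and $C$ is the product of the $\theta_j$ with $j\in U$ and $b\in\fa(j)$. The remaining factors make up $B$.

Label the values of $X_a$ by the edges of $K_4$, the values of $X_b$ by its vertices $1,2,3,4$, and the values of each $X_{r_i}$ by its $4$-cycles. Since $\kappa_j\ge12$, we can use every label at least twice. Call $(\alpha,\rho,\beta;w)$, and the corresponding coordinate, \emph{good} if all $\rho_i$ have the same label $F$, and the labels $e$ of $\alpha$ and $v$ of $\beta$ satisfy $v\in e\subset F$. Let $\mathcal{G}$ be the multiplicative group of rational functions generated by the good coordinates.

Fix $\alpha_0$ with label $\{1,2\}$ and $\beta_0$ with label $3$. Fix $\rho'$ with all labels equal to the cycle $F'=1234$, and $\rho''$ with all labels equal to $F''=1243$. Fix also $w_0$, and put
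\[
\varphi=\frac{x(\alpha_0,\rho',\beta_0;w_0)}{x(\alpha_0,\rho'',\beta_0;w_0)} .
\]
The factor $A$ cancels, so $\varphi$ does not depend on the value of $X_y$ in $w_0$.

\emph{Step 1: a point where $\varphi$ is not regular.} For each $j\in W$ choose a table $\chi_j$ on $\{j\}$ with no zero entry and with sum zero. For $j\in K$, require the sum to be zero on each class of equally labelled values. For each $4$-cycle $F$, choose a proper $2$-coloring $c_F$ of $F$ by $\pm1$. Put $s(v,e)=-1$ if $v=\max e$, and $s(v,e)=1$ otherwise. For $\varepsilon\in\C$ define two functions of the labels $(e,F_1,\ldots,F_m,v)$ by
\begin{align*}
g_\varepsilon&=[e\subset F_1]\,[F_1=\dots=F_m]\,\big([v\in e]+\varepsilon[v\notin e]\big),\\
g'_\varepsilon&=g_\varepsilon\cdot c_{F_1}(\min e)\,c_{F_m}(v)\,s(v,e),
\end{align*}
where a bracket is $1$ if its condition holds and $0$ otherwise. Both are products of functions of two labels that are consecutive on the cycle $a,r_1,\ldots,r_m,b,a$. Assign each factor to a family of $W$ containing its two vertices. Lemma \ref{lem:infinity} then shows that $g_\varepsilon\prod\chi_j$ and $g'_\varepsilon\prod\chi_j$ lie in $\V_W$.

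If $v\in e\subset F$, then $c_F(\min e)c_F(v)=s(v,e)$. Hence $g'_0=g_0$, and we have two lines in $\V_W$ through the point $p^0=g_0\prod\chi_j$. The non-zero coordinates of $p^0$ are exactly the good ones. For $\varepsilon\ne0$, the function $\varphi$ takes a constant non-zero value on the first line. It takes the opposite value on the second line, because the vertices $1$ and $3$ are adjacent in $F''$ but not in $F'$. So $\varphi$ is not regular at $p^0$.

\emph{Step 2: the square of every cross-ratio
\begin{equation}\label{eq:cross}
\frac{C_w(\sigma,\beta)\,C_w(\sigma',\beta')}{C_w(\sigma,\beta')\,C_w(\sigma',\beta)}
\end{equation}
lies in $\mathcal{G}$.} Let $f_{\sigma\sigma'}(\beta)$ be the class of $C_w(\sigma,\beta)/C_w(\sigma',\beta)$ modulo $\mathcal{G}$, written additively. Suppose that the labels of $\beta$ and $\beta'$ lie on an edge $e$ that belongs to the labels of both $\sigma$ and $\sigma'$. Choose $\alpha$ with label $e$, and extend $\sigma$ and $\sigma'$ to tuples $\rho$ with constant labels. By \eqref{eq:ABC}, the expression \eqref{eq:cross} is then a cross-ratio of four good coordinates. So $f_{\sigma\sigma'}(\beta)=f_{\sigma\sigma'}(\beta')$.

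Any two $4$-cycles share a perfect matching, so $f_{\sigma\sigma'}$ depends only on the label of $\beta$. It is constant if $\sigma$ and $\sigma'$ have the same label. Otherwise, choose $\sigma''$ with the third label. The functions $f_{\sigma\sigma'}$, $f_{\sigma'\sigma''}$, and $f_{\sigma''\sigma}$ add up to zero. We can name them $f_2,f_3,f_4$ so that $f_i$ is constant on both edges of the perfect matching containing $\{1,i\}$. Put $d_i=f_i(1)-f_i(j)$ for $j\notin\{1,i\}$. Comparing the vertex $1$ with $2$, $3$, and $4$ gives
\[
d_3+d_4=d_2+d_4=d_2+d_3=0 .
\]
Hence $2d_i=0$ for all $i$, as required.

\emph{Step 3: if $w$ and $\tilde w$ agree on $\fa(y)\setminus K$, then $x(\alpha_0,\rho'',\beta_0;w)/x(\alpha_0,\rho'',\beta_0;\tilde w)\in\mathcal{G}$.} Put $h(\alpha,\beta)=x(\alpha,\rho'',\beta;w)/x(\alpha,\rho'',\beta;\tilde w)$. The factor $A$ cancels, so $h$ is the product of a function of $\alpha$ and a function of $\beta$. Choose $\alpha_1$ with label $\{1,3\}$ and $\beta_1$ with label $1$. Then
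\[
h(\alpha_0,\beta_0)=h(\alpha_0,\beta_1)\,h(\alpha_1,\beta_0)/h(\alpha_1,\beta_1),
\]
and only good coordinates occur on the right.

\emph{Step 4: $\varphi$ is regular in codimension one near $p^0$.} Let $\omega\in\X_{\pa(y)}$ be the restriction of $(\alpha_0,\rho'',\beta_0;w_0)$. Let $L\subset\V_W$ be the set where all $x_u$ with $u_{\pa(y)}=\omega$ vanish, and let $\pi$ be the linear projection that sets these coordinates to zero. The image of \eqref{eq:param} under $\pi$ does not depend on the $\kappa_y-1$ free parameters of $\theta_y$ belonging to $\omega$. Since $L\subseteq\pi(\V_W)$, the set $L$ has codimension at least $\kappa_y-1\ge2$ in $\V_W$.

Let $p\in\V_W\setminus L$ be a point whose good coordinates are all non-zero. Every element of $\mathcal{G}$ is a unit at $p$. As $p \notin L$, some coordinate $x(\alpha_0,\rho,\beta_0;w)$ is non-zero at $p$, where $w$ agrees with $w_0$ on $\pa(y)\setminus K$. By \eqref{eq:ABC},
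\[
x(\alpha_0,\rho,\beta_0;w)\,x(\alpha_0,\rho'',\beta_1;w)=\gamma\cdot x(\alpha_0,\rho'',\beta_0;w)\,x(\alpha_0,\rho,\beta_1;w),
\]
where $\gamma$ is a cross-ratio \eqref{eq:cross}. The second factor on the left is good, so the left side is non-zero at $p$. Squaring and using Step 2, we find that $x(\alpha_0,\rho'',\beta_0;w)$ is non-zero at $p$. Let $w_1$ be obtained from $w_0$ by giving $X_y$ the value it has in $w$. By Step 3, $x(\alpha_0,\rho'',\beta_0;w_1)$ is non-zero at $p$. Since $\varphi=x(\alpha_0,\rho',\beta_0;w_1)/x(\alpha_0,\rho'',\beta_0;w_1)$, the function $\varphi$ is regular at $p$.

So $\varphi$ lies in every localization of the local ring of $\V_W$ at $p^0$ at a prime of height one. By Step 1 it does not lie in that local ring. Hence $(S_2)$ fails, and $R_G$ is not normal by Lemma \ref{lem:retract}.
\end{proof}

We can now state the classification.

\begin{thm}\label{thm:main}
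The following are equivalent for a DAG $G$.
\begin{enumerate}
\item $G$ is ancestrally decomposable.
\item $R_G$ has rational singularities whenever \eqref{eq:growth} holds.
\item $R_G$ is normal for some choice of $\kappa_1,\ldots,\kappa_n\ge12$.
\item For some choice of $\kappa_1,\ldots,\kappa_n\ge12$, the ring $R_W$ is Cohen-Macaulay for every ancestral set $W$.
\end{enumerate}
If every collider is a sink, they are also equivalent to $R_G$ being normal and Cohen-Macaulay for all $\kappa_1,\ldots,\kappa_n$.
\end{thm}
\begin{proof}
Theorem \ref{thm:rational} shows that 1 implies 2. It also shows that 1 implies 4, since its hypotheses pass to ancestral subgraphs. As \eqref{eq:growth} can be met with all $\kappa_j\ge12$, statement 2 implies 3. Each of 3 and 4 implies 1 by Theorem \ref{thm:bad}. The last assertion now follows from Corollary \ref{cor:toric}.
\end{proof}

Next we show that the growth condition cannot be omitted. For a vertex $y$, let $Z_y$ be the cone of tables on $\pa(y)$ that are products of tables on the single parents. It is the cone over a Segre variety, and has codimension
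\[
c_y=\prod_{i\in\pa(y)}\kappa_i-\sum_{i\in\pa(y)}(\kappa_i-1)-1 .
\]

\begin{prop}\label{prop:polytree}
Let $G$ be a polytree with a collider $y$ that is not a sink. If $\kappa_y\le c_y+1$, then $R_G$ is not normal.
\end{prop}
\begin{proof}
Let $z$ be a child of $y$. By Lemma \ref{lem:retract} we may assume that $G$ consists of $z$ and its ancestors. Then $z$ is the only child of $y$, and no family other than $\fa(y)$ contains two parents of $y$. No parent of $y$ is a parent of $z$.

A general linear subspace of dimension $c_y+1$ meets $Z_y$ in $\deg Z_y\ge2$ lines, spanned by tables with no zero entry. Inside it choose a subspace of dimension $\kappa_y$ containing two of these lines, and choose a general basis of this subspace. The basis vectors are the columns of an injective $\X_{\pa(y)}\times\kappa_y$ matrix $\psi$ with no zero entry, which we also view as a table on $\fa(y)$. The set
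\[
\Sigma=\{[\lambda]\in\mathbb{P}^{\kappa_y-1} \ | \ \psi\lambda\in Z_y\}
\]
is finite. It has two points for which neither $\lambda$ nor $\psi\lambda$ has a zero entry.

Let $\chi$ be a table on $\{z\}$ with sum zero and no zero entry. For either of the two vectors $\lambda$ put
\[
p^\varepsilon=\psi\cdot\big(\chi+\varepsilon\lambda_{u_y}/\kappa_z\big).
\]
Summing out $z$ and then $y$ gives $\varepsilon\psi\lambda\in Z_y$, and the successive quotients are tables on $\{y,z\}$ and on $\fa(y)$. So $p^\varepsilon\in\V_G$, and both lines pass through $p^0=\psi\chi$.

Fix values for the variables outside $\fa(y)\cup\{z\}$, and write the corresponding coordinates as $x(v,k,l)$, with $v\in\X_{\pa(y)}$ and with $k,l$ the values of $X_y,X_z$. The rational function $\varphi_k=\sum_l x(v,k,l)/x(v,k,1)$ on $\V_G$ is the reciprocal of an entry of $\theta_z$, so it does not depend on $v$. On $\V_G^\circ$ the table
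\[
v\longmapsto\sum_kx(v,k,1)\varphi_k=\sum_{k,l}x(v,k,l)
\]
lies in $Z_y$. At $p^0$ the matrix $(x(v,k,1))$ is $\chi(1)\psi$. Now consider the closure of the graph of $[\varphi_1:\dots:\varphi_{\kappa_y}]$, which maps properly and birationally to $\V_G$. Its fiber over $p^0$ lies in $\Sigma$. The fiber contains both points $[\lambda]$, as limits along the two lines. So it is disconnected, and $\V_G$ is not normal by Zariski's main theorem.
\end{proof}

If all $\kappa_j$ equal $\kappa$, then $c_y\ge(\kappa-1)^2 \ge \kappa-1$ at every collider. Together with Corollary \ref{cor:toric} this gives a complete answer for such polytrees.

\begin{cor}
A polytree whose variables all take the same number of values has a normal coordinate ring if and only if every collider is a sink.
\end{cor}

For the smallest polytree with a collider that is not a sink, we can settle both properties for all numbers of values. Here \eqref{eq:growth} reads $\kappa_3>\kappa_1\kappa_2$, which turns out to be sharp up to lower order terms.

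\begin{thm}\label{thm:Y}
Let $G$ have the edges $1\to3$, $2\to3$, and $3\to4$, and put $c=(\kappa_1-1)(\kappa_2-1)$. Then $R_G$ is Cohen-Macaulay if and only if $\kappa_3\ge c+1$, and normal if and only if $\kappa_3\ge c+2$.
\end{thm}
\begin{proof}
Put $N=\kappa_1\kappa_2$. The cone $Z=Z_3\subset\C^N$ consists of the $\kappa_1\times\kappa_2$ matrices of rank at most one, and has codimension $c$. For each $k$, arrange the variables $x_{ijkl}$ in an $N\times\kappa_4$ matrix $M_k$, and let $q_k\in\C^N$ be the sum of its columns. Let $\mathcal{T}$ be the variety where all $M_k$ have rank at most one. Both $Z$ and $\mathcal{T}$ are irreducible, normal, and Cohen-Macaulay \cite{HE}. With $\mu=\sum_kq_k:\mathcal{T}\to\C^N$ we have $\V_G\subseteq\mu^{-1}(Z)$, and counting parameters gives $\dim\V_G=\dim\mathcal{T}-c$.

Where $q_k\ne0$ we can write $M_k=q_k\theta^\top$ for a unique vector $\theta$ with sum one. We may then use $\mu$, $\theta$, and the other matrices $M_{k'}$ as coordinates on $\mathcal{T}$. So on this open set the scheme $\mu^{-1}(Z)$ is normal and irreducible of codimension $c$, and it agrees with $\V_G$. The remaining locus $\mathcal{T}_0$, where all $q_k$ vanish, has codimension $\kappa_3$ in $\mathcal{T}$.

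Suppose $\kappa_3\ge c+1$. Then $\mu^{-1}(Z)$ has codimension $c$. It is defined in a Cohen-Macaulay variety by the $2\times2$ minors of a $\kappa_1\times\kappa_2$ matrix, and has the generic codimension, so it is Cohen-Macaulay \cite{HE}. It therefore has no component, embedded or not, inside $\mathcal{T}_0$, and it equals $\V_G$. If $\kappa_3\ge c+2$, then $\mathcal{T}_0$ has codimension at least two in $\V_G$, and $\V_G$ is normal by Serre's criterion. If $\kappa_3\le c+1$, it is not normal by Proposition \ref{prop:polytree}.

It remains to show that $\V_G$ is not Cohen-Macaulay when $\kappa_3\le c$. We restrict to the open set where the $N\times\kappa_3$ matrix $\psi=(x_{ijk1})$ is injective and has no zero entry. There $q_k$ is $\lambda_k$ times the $k$-th column of $\psi$, and $\mathcal{T}$ has the coordinates $\psi$, $\lambda$, and $\kappa_3(\kappa_4-2)$ others. So $\V_G$ is the product of an affine space and the closure $Y$ of $\{(\psi,\lambda) \ | \ \lambda\ne0,\ \psi\lambda\in Z\}$. The variety
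\[
\tilde Y=\{(\psi,[\nu],\lambda) \ | \ [\nu]\in\mathbb{P}^{\kappa_3-1},\ \psi\nu\in Z,\ \lambda\in\C\nu\}
\]
is smooth and irreducible of dimension $N\kappa_3+\kappa_3-c$, since $\psi\nu \neq 0$ and $Z\setminus\{0\}$ is smooth. The projection $\tilde Y\to Y$ is proper and birational.

A point of $Y$ with two preimages has $\lambda=0$ and $\psi\nu,\psi\nu'\in Z$ for two distinct points $[\nu]$ and $[\nu']$. Such points form a set of dimension at most $N\kappa_3+2(\kappa_3-1)-2c$. Its codimension in $Y$ is at least $c-\kappa_3+2\ge2$. Now take $\psi$ as in the proof of Proposition \ref{prop:polytree}. The fiber over $(\psi,0)$ is the finite set $\Sigma$, so near this point $\tilde Y\to Y$ is the normalization. Thus $Y$ has $|\Sigma|\ge2$ analytic branches there, and any two of them meet in codimension at least two. A complete Cohen-Macaulay local ring is connected in codimension one \cite{Hartshorne}, so $Y$ is not Cohen-Macaulay.
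\end{proof}

\begin{ex}\label{ex:binary}
For $(\kappa_1,\ldots,\kappa_4)=(3,2,2,2)$, which is the network of \cite[Example 4.6]{Nicklasson}, the ring is neither normal nor Cohen-Macaulay. For four binary variables it is Cohen-Macaulay but not normal. We verify the last assertion directly.

Let $q_k$ be the $2\times2$ matrix $(x_{ijk1}+x_{ijk2})_{ij}$, and let $\eta_k$ be the probability of $X_4=1$ given $X_3=k$. Then $R_G$ is generated by the entries of $q_k$ and $\eta_kq_k$ for $k=1,2$, where $\eta_1,\eta_2$ are indeterminates over $\C[q_1,q_2]/(\det(q_1+q_2))$. Write $\det(q_1+q_2)=\det q_1+b+\det q_2$, with $b$ bilinear. The element $f=\eta_1\eta_2\det q_1$ of the fraction field satisfies
\[
f^2+(\eta_1\eta_2b)\,f+\det(\eta_1q_1)\det(\eta_2q_2)=0,
\]
so it is integral over $R_G$. If it belonged to $R_G$, then comparing coefficients of $\eta_1\eta_2$ would show that $\det q_1$ is congruent to a bilinear form in $q_1$ and $q_2$ modulo $\det(q_1+q_2)$. The term $\det q_2$ makes this impossible.
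\end{ex}

Finally, non-normality is the typical behavior even for binary variables.

\begin{prop}
Form a DAG $G$ on $\{1,\ldots,n\}$ by including each edge $i\to j$ with $i<j$ independently with probability $1/2$. With probability tending to one as $n\to\infty$, the ring $R_G$ is non-normal for every choice of $\kappa_1,\ldots,\kappa_n$.
\end{prop}
\begin{proof}
With probability tending to one, some ten consecutive vertices induce the DAG with four sources $a_1,\ldots,a_4$ and six sinks $y_{kl}$, $k<l$, where $y_{kl}$ has the parents $a_k$ and $a_l$. Let $W$ consist of these ten vertices and all earlier ones. Let $B$ be the ring generated by the monomials $m_v=\prod_{k<l}\tau_{kl}(v_k,v_l)$, for $v\in\{1,2\}^4$, in indeterminates $\tau_{kl}(\cdot,\cdot)$. This is the binary graph model of $K_4$, which is not normal \cite[Theorem 1.2]{Binary}.

No family of $W$ contains three of the $a_k$. So there is a homomorphism $B\to R_W$ sending $m_v$ to $x_u$, where $u$ equals $v$ on $a_1,\ldots,a_4$ and $1$ elsewhere. Put $\chi=(1,-1,0,\ldots,0)$. Apply Lemma \ref{lem:infinity} with $\psi_j=\chi(u_j)\tau_{kl}(u_{a_k},u_{a_l})$ for $j=y_{kl}$, and $\psi_j=\chi(u_j)$ for the other $j$. Here $\tau_{kl}$ is extended by zero outside $\{1,2\}^2$. This gives a homomorphism $R_W\to B$. The composition is the automorphism $m_v\mapsto\chi(v_1)\cdots\chi(v_4)m_v$. So $B$ is a retract of $R_W$, and $R_G$ is not normal by Lemma \ref{lem:retract}.
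\end{proof}

\section{Open problems}
Theorem \ref{thm:main} tells us which DAGs are normal for some choice of large numbers of values. Those that are normal for every choice form a smaller class, by Theorem \ref{thm:Y}. We have determined this class only among polytrees and among DAGs whose colliders are sinks.

\begin{que}
For which DAGs $G$ is $R_G$ normal for all $\kappa_1,\ldots,\kappa_n$?
\end{que}

The Cohen-Macaulay property does not in general pass to algebra retracts. This is why statement 4 of Theorem \ref{thm:main} involves all ancestral sets.

\begin{que}
If $G$ is not ancestrally decomposable, does $R_G$ itself fail to be Cohen-Macaulay when all $\kappa_j$ are large?
\end{que}

The bound $12$ comes from the labelling in the proof of Theorem \ref{thm:bad}, and we have not tried to lower it. With very few values, other obstructions become relevant.

\begin{que}
Which Bayesian networks on binary variables are normal?
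\end{que}

\begin{thebibliography}{99}
\bibitem{AE} A.~P. Armen and R.~J. Evans. Towards characterising Bayesian network models under selection. arXiv:1811.05530, 2018.
\bibitem{BFMY} C.~Beeri, R.~Fagin, D.~Maier, and M.~Yannakakis. On the desirability of acyclic database schemes. \emph{J. ACM}, 30:479--513, 1983.
\bibitem{Boutot} J.-F. Boutot. Singularit\'es rationnelles et quotients par les groupes r\'eductifs. \emph{Invent. Math.}, 88:65--68, 1987.
\bibitem{Elkik} R.~Elkik. Singularit\'es rationnelles et d\'eformations. \emph{Invent. Math.}, 47:139--147, 1978.
\bibitem{FJ} M.~Farber and R.~E. Jamison. Convexity in graphs and hypergraphs. \emph{SIAM J. Algebraic Discrete Methods}, 7:433--444, 1986.
\bibitem{GSS} L.~D. Garcia, M.~Stillman, and B.~Sturmfels. Algebraic geometry of Bayesian networks. \emph{J. Symbolic Comput.}, 39:331--355, 2005.
\bibitem{GH} I.~Glazer and Y.~I. Hendel. On singularity properties of convolutions of algebraic morphisms. \emph{Selecta Math. (N.S.)}, 25, 2019.
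\bibitem{GMN} C.~G\"orgen, A.~Maraj, and L.~Nicklasson. Staged tree models with toric structure. \emph{J. Symbolic Comput.}, 113:242--268, 2022.
\bibitem{Hartshorne} R.~Hartshorne. Complete intersections and connectedness. \emph{Amer. J. Math.}, 84:497--508, 1962.
\bibitem{HE} M.~Hochster and J.~A. Eagon. Cohen-Macaulay rings, invariant theory, and the generic perfection of determinantal loci. \emph{Amer. J. Math.}, 93:1020--1058, 1971.
\bibitem{Selection} S.~L. Lauritzen. Generating mixed hierarchical interaction models by selection. Research report, Aalborg University, 1999.
\bibitem{Mustata} M.~Musta\c{t}\u{a}. Jet schemes of locally complete intersection canonical singularities. \emph{Invent. Math.}, 145:397--424, 2001.
\bibitem{Nicklasson} L.~Nicklasson. Toric and non-toric Bayesian networks. arXiv:2208.06294, 2022.
\bibitem{Gaussian} S.~Sullivant. Algebraic geometry of Gaussian Bayesian networks. \emph{Adv. in Appl. Math.}, 40:482--513, 2008.
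\bibitem{Binary} S.~Sullivant. Normal binary graph models. \emph{Ann. Inst. Statist. Math.}, 62:717--726, 2010.
\bibitem{Vlach} M.~Vlach. Conditions for the existence of solutions of the three-dimensional planar transportation problem. \emph{Discrete Appl. Math.}, 13:61--78, 1986.
\end{thebibliography}

\end{document}
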